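# A short proof of the Dai–Ismail–Wang asymptotics for Wronskians of Stieltjes–Wigert polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai, Ismail and Wang expressed the large-$N$ limit of the partition function of a fermionic matrix model as a determinant of theta functions. We show that their formula is the termwise limit of an identity valid for every $N$. The identity holds because a Wronskian of consecutive Stieltjes–Wigert polynomials is unchanged when its $j$-th polynomial is dilated by $q^{-j}$ and made monic again. We also prove that the limiting determinant is nonzero and that the relative error is $O(q^{N/2})$.

## 1. The theorem

Fix $q\in(0,1)$ and an integer $L\ge1$. Matrix indices $i,j$ run from $0$ to $L-1$. Write

$$
(a;q)_n=\prod_{s=0}^{n-1}(1-aq^s),\qquad
{n\brack k}=\frac{(q;q)_n}{(q;q)_k(q;q)_{n-k}},
$$

with ${n\brack k}=0$ unless $0\le k\le n$. The monic Stieltjes–Wigert polynomials are

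$$
S_n(x)=(-1)^nq^{-n^2-n/2}\sum_{k}{n\brack k}q^{k^2+k/2}(-x)^k. \tag{1}
$$

Let $W[f_j](x)=\det\big(f_j^{(i)}(x)\big)$ denote the Wronskian of $f_0,\dots,f_{L-1}$. Tierz [9] showed that the partition function of the Anninos–Silva model [1] is, after normalization,

$$
\widehat Z_{L\times N}=\frac{(-1)^{LN}}{\prod_{j}j!}\,W[S_{N+j}](\lambda),
\qquad \lambda=-q^{-N-L/2}. \tag{2}
$$

As in [2], we take (2) as the starting point. Put

$$
m=\lfloor N/2\rfloor,\qquad \alpha=2m-N,\qquad c=\frac{L-1}{2},\qquad w_k=q^{k^2+k(\alpha-c)}.
$$

Let $k^{\underline i}=k(k-1)\cdots(k-i+1)$, $\Theta(z)=\sum_{k\in\mathbb Z}q^{k^2}z^k$ and $\Theta_i(z)=z^i\Theta^{(i)}(z)$. Define the $L\times L$ matrix $R$ by

$$
R_{ij}=\Theta_i\big(q^{\alpha-j-c}\big)=\sum_{k\in\mathbb Z}w_k\,k^{\underline i}\,q^{-jk}. \tag{3}
$$

The quantities $\alpha$, $w_k$ and $R$ depend on $N$ only through its parity.

**Theorem** (Dai, Ismail and Wang [2, Theorem 1.1]). *As $N\to\infty$,*

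$$
q^{\frac{5LN^2}{4}+\frac{L^2N}{2}}\,\widehat Z_{L\times N}\ \sim\
\frac{q^{L(L-\alpha-1)^2/4}}{(q;q)_\infty^L\,\prod_j j!}\,\det R, \tag{4}
$$

*meaning that the ratio of the two sides tends to $1$.*

### Previous work

Theta-function asymptotics of a single Stieltjes–Wigert polynomial were obtained by Ismail and Zhang [4]; see also Wang and Wong [10]. Their leading terms do not give (4) when $L\ge2$. After normalization, the polynomials $S_{N+j}(\lambda y)$ all have the same limit $\sum_k w_ky^k$, so the leading terms cancel in the Wronskian. Takahashi and Katori [8] likewise needed a correction term to find the limit of the Stieltjes–Wigert kernel.

The proof in [2, §3.1] handles this cancellation by truncating the entries and expanding the determinant as an $L$-fold sum. It evaluates a determinant of $q$-binomial coefficients in each term, approximates the terms whose indices are all near $N/2$, and reassembles them into a determinant. It then extends the sums to $\mathbb Z$ and performs a row reduction. For error control it refers to the method of a separate general theorem [2, Theorem 2.1].

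That is the only earlier proof for general $L$ that I know. A contour-integral proof for $L=1$ is given in [2, §3.3]. Related fermionic partition functions are studied by character expansions in [3, 6].

### What is new

The theorem belongs to [2]. The contribution here is a simpler proof, based on the following exact form of (4).

**Proposition.** *For every $N\ge0$,*

$$
q^{\frac{5LN^2}{4}+\frac{L^2N}{2}}\,\widehat Z_{L\times N}
=\frac{q^{L(L-\alpha-1)^2/4}}{\prod_j j!}\,\det R^{(N)},
\qquad
R^{(N)}_{ij}=\sum_{k\in\mathbb Z}{N+j\brack m+k}\,w_k\,k^{\underline i}\,q^{-jk}. \tag{5}
$$

Each $q$-binomial coefficient in (5) tends to $1/(q;q)_\infty$, so the analysis reduces to one use of dominated convergence. No determinant is expanded or evaluated, no multiple sum occurs, and no series is truncated or split into ranges.

The ratio statement (4) also requires $\det R\ne0$. This is not addressed in [2] for general $L$, and we prove it too.

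## 2. The proof

### Step 1. Dilate the columns

Comparing coefficients in (1), using $(1-q^{n-k}){n\brack k}=(1-q^n){n-1\brack k}$, gives

$$
q^nS_n(x/q)=S_n(x)+q^{1/2-2n}(1-q^n)\,S_{n-1}(x)\qquad(n\ge1). \tag{6}
$$

Applying (6) $j$ times shows that the monic polynomial

$$
F_j(x)=q^{j(N+j)}S_{N+j}(q^{-j}x)
$$

equals $S_{N+j}$ plus a linear combination of $S_N,\dots,S_{N+j-1}$ with constant coefficients. By column operations,

$$
W[S_{N+j}]=W[F_j]. \tag{7}
$$

### Step 2. Centre the sums

Substitute $x=q^{-j}\lambda y$ in (1), and then replace $k$ by $m+k$:

$$
\begin{aligned}
F_j(\lambda y)&=\lambda^{N+j}\sum_k{N+j\brack k}q^{(k-N-j)(k-c)}y^k\\
&=\lambda^{N+j}\,q^{(m-N-j)(m-c)}\,y^m g_j(y),
\qquad g_j(y)=\sum_k{N+j\brack m+k}w_k\,q^{-jk}y^k.
\end{aligned} \tag{8}
$$

Here $g_j$ is a Laurent polynomial, and $g_j^{(i)}(1)=R^{(N)}_{ij}$.

Take Wronskians of both sides of (8) with respect to $y$, at $y=1$, noting that $0+1+\dots+(L-1)=Lc$. On the left, the chain rule gives $\lambda^{Lc}W[F_j](\lambda)$. On the right, the common factor $y^m$ drops out, because $W[ug_j]=u^LW[g_j]$ by the Leibniz rule. Cancelling $\lambda^{Lc}$ and using (7), we obtain

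$$
W[S_{N+j}](\lambda)=\lambda^{LN}\,q^{L(m-N-c)(m-c)}\det R^{(N)}.
$$

Insert this in (2). Since

$$
(-\lambda)^{LN}=q^{-LN^2-L^2N/2}
\qquad\text{and}\qquad
4(m-N-c)(m-c)=(L-\alpha-1)^2-N^2,
$$

the result is (5). This proves the Proposition.

### Step 3. Take the limit

For $0\le r\le n$ we have

$$
0\le{n\brack r}=\frac{(q^{n-r+1};q)_r}{(q;q)_r}\le\frac1{(q;q)_\infty}.
$$

Also, by its definition, ${n\brack r}\to1/(q;q)_\infty$ when both $r$ and $n-r$ tend to infinity. The series (3) converges absolutely. So, as $N\to\infty$ through either parity, dominated convergence gives $R^{(N)}_{ij}\to R_{ij}/(q;q)_\infty$, and therefore

$$
\det R^{(N)}\longrightarrow\frac{\det R}{(q;q)_\infty^L}. \tag{9}
$$

### Step 4. The limit is nonzero

Suppose that $Rv=0$ for a nonzero real vector $v$, and put $h(t)=\sum_jv_jq^{-jt}$. The polynomials $t^{\underline 0},\dots,t^{\underline{L-1}}$ span all polynomials of degree less than $L$. Hence (3) gives

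$$
\sum_{k\in\mathbb Z}w_k\,p(k)\,h(k)=0
\qquad\text{for every polynomial $p$ with }\deg p<L. \tag{10}
$$

Now $h$ is a nonzero polynomial of degree less than $L$ in $q^{-t}$, so it has fewer than $L$ real zeros. Take $p(t)=\prod_\tau(t-\tau)$, where $\tau$ runs over the zeros at which $h$ changes sign; an empty product is $1$. Then $ph$ does not change sign on $\mathbb R$ and has only finitely many zeros. Since every $w_k$ is positive, this contradicts (10).

Thus $\det R\neq0$ for both parities of $N$, and the Theorem follows from (5) and (9). $\qquad\blacksquare$

## 3. The rate of convergence

The proof of the Theorem is complete. The exact identity also gives an error bound.

**Corollary.** *The ratio of the two sides of (4) is $1+O(q^{N/2})$, with an implied constant depending only on $q$ and $L$.*

*Proof.* For $0\le r\le n$ we have $(q;q)_\infty{n\brack r}=(q^{r+1};q)_\infty\,(q^{n-r+1};q)_r$. Since $\prod(1-x_s)\ge1-\sum x_s$ for $x_s\in[0,1]$, it follows that

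$$
0\le1-(q;q)_\infty{n\brack r}\le\frac{q^{r+1}+q^{n-r+1}}{1-q}. \tag{11}
$$

This also holds for all other integers $r$, because then the middle expression is $1$ and the right side is at least $1$.

For $n=N+j$ and $r=m+k$, both exponents on the right of (11) are at least $N/2-|k|$. Therefore

$$
\Big|R_{ij}-(q;q)_\infty R^{(N)}_{ij}\Big|
\le\frac{2q^{N/2}}{1-q}\sum_{k\in\mathbb Z}w_k\,|k^{\underline i}|\,q^{-jk-|k|}
=O(q^{N/2}).
$$

By (5), the ratio of the two sides of (4) is $\det\big((q;q)_\infty R^{(N)}\big)/\det R$. The claim follows because a determinant is a polynomial in its entries and $\det R\neq0$. $\qquad\blacksquare$

## 4. Credit for the ingredients

Relation (6) is an elementary contiguous relation for the Stieltjes–Wigert polynomials, and I claim no novelty for it; see [5, §3.27] for this family. Centring a $q$-series at its dominant term is the standard device of [2, 4, 10]. Removing the factor $y^m$ corresponds to the last row reduction in [2, §3.1], and an inequality like (11) appears in [2, §2.1]. Step 4 adapts the classical sign-change argument for the zeros of orthogonal polynomials [7, §3.3].

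The simplification comes from (7). In [2], the factors $q^{-jk}$ that distinguish the columns of $R$ emerge from a Vandermonde reduction inside an $L$-fold sum. Here they come directly from the dilations $x\mapsto q^{-j}x$, which remove the cancellation before any limit is taken.
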